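\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Os}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\mup}{\boldsymbol{\mu}_p}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline k}
\newcommand{\Yb}{\overline Y}
\renewcommand{\H}{\mathrm H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
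\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Wild Brauer classes via a comparison of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper variety over a $p$-adic field which has good reduction and the same Hodge numbers as its special fibre. Ambrosi, Newton and Pagano proved that if $X$ carries a non-zero $2$-form, then over some finite extension it has a $p$-torsion Brauer class whose evaluation map is surjective and stays so over all further finite extensions. We give a short proof, by comparing two lattices with the same determinant. It uses no Nygaard filtration, syntomic comparison or Hodge polygons, and it needs the equality of Hodge numbers only in degree $2$. We also show by an example that this hypothesis cannot be removed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

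\section{Introduction}
Fix a prime $p$, a finite extension $K/\Q_p$ with residue field $k$, and a smooth proper $K$-variety $X$. Suppose that $X$ has a smooth proper model $\X/\Os_K$, and call its special fibre $Y$. This note gives a short proof of the main theorem of \cite{ANP}, which produces wildly ramified Brauer classes on $X$ from global $2$-forms.

\subsection{Brauer classes with surjective evaluation map}
\subsubsection{Main result}
For finite extensions $F/L/K$ and $\A\in\Br(X_L)[p]$, pulling back $\A$ along points defines a map
\[
\ev^F_\A\colon X(F)\to\Br(F)[p]\simeq\Z/p.
\]
Write $h^{i,j}$ for the dimension of $\H^j(\Omega^i)$, and consider the condition
\begin{equation}\tag{$\heartsuit_2$}\label{eq:hodge}
h^{i,j}(Y)=h^{i,j}(X)\quad\text{whenever } i+j=2.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:hodge} is satisfied and that $\H^0(X,\Omega^2)\neq0$. Then one can find a finite extension $L/K$ and a class $\A\in\Br(X_L)[p]$ for which all the maps $\ev^F_\A$, with $F/L$ finite, are surjective.
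\end{theorem}

This is \cite[Theorem 1.1.1]{ANP}, where the equality of Hodge numbers is assumed for all $i,j$. As there, $p$ and the ramification of $K$ are arbitrary, and $X$ need not be projective.

\subsubsection{Global applications}
A smooth proper variety over a number field satisfies \eqref{eq:hodge} at almost all places. Ambrosi, Newton and Pagano deduce that, in the presence of a non-zero $2$-form, almost every place is potentially relevant to the Brauer--Manin obstruction, and weak approximation fails over some finite extension \cite[Corollaries 1.1.2 and 1.1.3]{ANP}. This settled a question of Wittenberg. For global function fields, see \cite{LS}.

\subsubsection{Comparison with previous results}
Bright and Newton \cite[Theorem C]{BN} obtained classes with non-constant evaluation when $Y$ is ordinary. Their description of evaluation maps by Kato's refined Swan conductor is used both in \cite{ANP} and here, and Section~\ref{sec:brauer} is a shortened form of the argument of \cite[\S2.2]{ANP}.

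The real difficulty is to find a class which stays wildly ramified over every finite extension. This occupies Sections 3--5 of \cite{ANP}. There the other classes are identified with a Frobenius eigenspace in mod $p$ prismatic cohomology, by computing the cohomology of the Nygaard filtration and applying the syntomic description of vanishing cycles from \cite{BMS2}. The eigenspace is then bounded by means of filtrations of Frobenius modules and a mod $p$ theorem comparing Hodge polygons. Prismatic cohomology had earlier been used by Farb, Kisin and Wolfson \cite{FKW} to show that mod $p$ classes survive on open subsets.

We keep one idea from that part of \cite{ANP}: the contradiction should come from the determinant of Frobenius together with Hodge symmetry. Two observations replace the rest.
\begin{itemize}
\item There is no need to characterise the classes that extend to the model. A necessary condition suffices, and one can be read off from the Kummer sequence and the definition of the functor $L\eta$.
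\item The determinant can be computed before reducing modulo $p$. It is then a unit times a power of a prime element, and the exponent is seen in rational crystalline cohomology.
\end{itemize}
Thus the only integral $p$-adic Hodge theory we need is the construction of $\Ainf$-cohomology and its standard specialisations \cite{BMS}. No result of \cite{ANP} is used. We do not recover the exact description of the eigenspace, which \cite{ANP} applies to abelian varieties.

\subsection{Strategy}
\subsubsection{Integral classes}
On a scheme or formal scheme, let $\Z/p(1)$ denote the complex of \'etale sheaves $[\Gm\xrightarrow{p}\Gm]$, placed in degrees $0$ and $1$. Where $p$ is invertible it is $\mup$. Put
\[
V:=\H^2(X_{\Kb},\mup).
\]
We call $x\in V$ \emph{integral} if it comes from $\H^2(\X_{\Os_F},\Z/p(1))$ for some finite extension $F/K$. Theorem~\ref{thm:main} is the conjunction of the next two statements.

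\begin{proposition}\label{prop:evaluation}
If some element of $V$ is not integral, then the conclusion of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{theorem}\label{thm:integral}
If \eqref{eq:hodge} is satisfied and every element of $V$ is integral, then $\H^0(X,\Omega^2)=0$.
\end{theorem}

\subsubsection{Two lattices}
Let $C^\flat$ be the tilt of $\mathbb C_p$ and $\Os^\flat$ its valuation ring. The space $V\otimes C^\flat$ contains two $\Os^\flat$-lattices. One is the mod $p$ $\Ainf$-cohomology $N$, whose reduction is $\H^2_{\dR}(Y_{\kb})$. The other is spanned by $\mu V$, where $\mu=[\epsilon]-1$. We show that they have the same determinant, and that $\mu x\in N$ when $x$ is integral. So if all classes are integral, the lattices coincide, and $\H^2_{\dR}(Y_{\kb})$ is spanned by classes coming from $\Z/p(1)$. As this complex lives in degrees $\leq 1$, such classes span a space of dimension at most $h^{0,2}+h^{1,1}$. Hence $h^{2,0}=0$.

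\subsection{The hypothesis on Hodge numbers}
Whether a hypothesis on Hodge numbers is needed at all is left open in \cite[Remark 1.1.4]{ANP}. The following complement, which plays no part in the proof of Theorem~\ref{thm:main}, shows that it is.

\begin{proposition}\label{prop:example}
For every $p$ there are a finite extension $K/\Q_p$ and a smooth projective $K$-variety $X$, with good reduction and $\H^0(X,\Omega^2)\neq0$, having the following property. For every finite $L/K$ and every $\A\in\Br(X_L)[p]$, the map $\ev^F_\A$ is zero for some finite $F/L$.
\end{proposition}

\subsection{Organisation of the paper}
Section~\ref{sec:brauer} proves Proposition~\ref{prop:evaluation}. Section~\ref{sec:ainf} introduces the lattice $N$ and relates it to integral classes, and Section~\ref{sec:det} computes its determinant. The main result follows in Section~\ref{sec:proof}. The example is in Section~\ref{sec:example}.

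\subsection{Conventions}
Varieties are geometrically connected; by Zariski's connectedness theorem, so is $Y$. Finite extensions $F/K$ are taken inside $\Kb$, and $k_F\subseteq\kb$ is the residue field of $F$. We put $\Yb=Y_{\kb}$ and write $C$ for the completion of $\Kb$. Cohomology is \'etale unless otherwise indicated. For a complex $\mathcal F$ we put $\mathcal F/p=\mathcal F\otimes^L_\Z\Z/p$, so that $\Z/p(1)=\Gm[-1]/p$.

The letter $r$ denotes the second Betti number of $X_{\Kb}$. Hodge theory for smooth proper varieties \cite[Proposition 5.3]{Deligne} gives
\begin{equation}\label{eq:betti}
r=h^{0,2}(X)+h^{1,1}(X)+h^{2,0}(X)=h^{1,1}(X)+2h^{2,0}(X).
\end{equation}

\section{Non-integral classes and evaluation maps}\label{sec:brauer}
Here we recall the results on ramification that we need, and deduce Proposition~\ref{prop:evaluation} from them.

\subsection{Tame classes and the refined Swan conductor}
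Let $F/K$ be finite, with uniformiser $\pi$. Let $\Os_E$ be the henselised local ring of $\X_{\Os_F}$ at the generic point of its special fibre, and $E$ its fraction field. We call $\A\in\Br(X_F)[p]$ \emph{tame} if it is split by an unramified extension of $E$. This means that its Swan conductor is zero \cite[Proposition 6.1]{Kato}.

\begin{theorem}[Kato, Bright--Newton]\label{thm:BN}
Let $\A\in\Br(X_F)[p]$.
\begin{enumerate}
\item If $\A$ is tame, then $\A_E$ is the sum of an element of $\Br(\Os_E)$ and a cyclic class $\{\psi,\pi\}$ with $\psi\in\H^1(\Os_E,\Z/p)$.
\item If $\A_E\in\Br(\Os_E)$, then $\A\in\Br(\X_{\Os_F})$.
\item If $\A$ is not tame, its refined Swan conductor is a non-zero pair
\[
(\alpha,\beta)\in\H^0(Y_{k_F},\Omega^2)\oplus\H^0(Y_{k_F},\Omega^1).
\]
Put $\gamma=\beta$ if $\beta\neq0$, and $\gamma=\alpha$ otherwise. If $\gamma$ is non-zero at some point of $Y(k_F)$, then $\ev^F_\A$ takes $p$ distinct values.
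\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition 6.1]{Kato}. Part (2) is purity for the Brauer group; see \cite[Corollary 3.7]{BN}. Part (3) is \cite[Theorem B]{BN}, with \cite[Theorem 7.1]{Kato} for the regularity of the forms.

\begin{lemma}\label{lem:tame}
If $\A\in\Br(X_F)[p]$ is tame and $F'=F(\pi^{1/p})$, then $\A_{F'}$ lies in the subgroup $\Br(\X_{\Os_{F'}})[p]$ of $\Br(X_{F'})$.
\end{lemma}
\begin{proof}
Passing to $F'$ kills the cyclic class in Theorem~\ref{thm:BN}(1), so part (2) applies over $F'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:evaluation}}
Let $x\in V$ be non-integral. The spaces $\H^0(\Yb,\Omega^1)$ and $\H^0(\Yb,\Omega^2)$ are finite-dimensional, so there is a finite set $S\subseteq Y(\kb)$ such that no non-zero element of either space vanishes at every point of $S$. Choose a finite $L/K$ such that $S\subseteq Y(k_L)$ and $x$ comes from a class $x_L\in\H^2(X_L,\mup)$. Let $\A\in\Br(X_L)[p]$ be the image of $x_L$, and let $F/L$ be finite.

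Suppose that $\A_F$ is tame, and take $F'$ as in Lemma~\ref{lem:tame}. Compare the exact sequences
\[
0\to\Pic(T)/p\to\H^2(T,\Z/p(1))\to\Br(T)[p]\to0
\]
for $T=\X_{\Os_{F'}}$ and $T=X_{F'}$. The class $\A_{F'}$ extends to the model. So does every line bundle, because the model is regular. Therefore $x_{F'}$ extends too, contrary to the choice of $x$.

Hence $\A_F$ is not tame. The non-zero form $\gamma$ of Theorem~\ref{thm:BN}(3) is non-zero at some point of $S\subseteq Y(k_F)$, so $\ev^F_\A$ is surjective. \qed

\section{\texorpdfstring{$\Ainf$}{Ainf}-cohomology and integral classes}\label{sec:ainf}
After recalling $\Ainf$-cohomology in Section~\ref{subsec:recall}, we define the lattice $N$ in Section~\ref{subsec:lattice}. In Section~\ref{subsec:kummer} we show that integral classes give elements of $N$.

\subsection{Recollection on \texorpdfstring{$\Ainf$}{Ainf}-cohomology}\label{subsec:recall}
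\subsubsection{The ring}
The ring $\Ainf=W(\Os^\flat)$ is a local domain with residue field $\kb$ and Frobenius $\varphi$, and $\Ainf/p=\Os^\flat$. Fix a compatible system $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\Os^\flat$ of primitive roots of unity, and use it to identify $\Z_p(1)$ with $\Z_p$ and $\mup$ with $\Z/p$ over $C$. Put
\[
\mu=[\epsilon]-1,\qquad \tilde\xi=\varphi(\mu)/\mu=1+[\epsilon]+\dots+[\epsilon]^{p-1}.
\]
The element $\tilde\xi$ is prime, since $\Ainf/\tilde\xi\simeq\Os_C$ \cite[\S3]{BMS}. It maps to $p$ in $W(\kb)$ and to $\mu^{p-1}$ in $\Os^\flat$. One has $\Os^\flat[1/\mu]=C^\flat$.

\subsubsection{The complex}
Let $\fX$ be the $p$-adic completion of $\X_{\Os_C}$; its \'etale site is that of $\Yb$. Let $\nu$ be the projection to this site from the pro-\'etale site of the adic generic fibre of $\fX$. The latter site carries the period sheaf $\AAinf$, and its cohomology with coefficients in $\widehat\Z_p$ or $\Z/p$ is the usual \'etale cohomology of $X_{\Kb}$.

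Represent $R\nu_*\AAinf$ by a complex $\mathcal F$ of $\mu$-torsion-free sheaves of $\Ainf$-modules. By definition, $A\Omega=L\eta_\mu R\nu_*\AAinf$ is the subcomplex of $\mathcal F[1/\mu]$ with terms
\begin{equation}\label{eq:eta}
A\Omega^i=\{s\in\mu^i\mathcal F^i\mid ds\in\mu^{i+1}\mathcal F^{i+1}\}.
\end{equation}
In particular $A\Omega[1/\mu]=\mathcal F[1/\mu]$. Put $D=R\Gamma(\fX,A\Omega)$.

\begin{theorem}[Bhatt--Morrow--Scholze]\label{thm:BMS}\leavevmode
\begin{enumerate}
\item The complex $D$ is perfect over $\Ainf$. The Frobenius of $\AAinf$ induces a semilinear endomorphism $\varphi$ of $D$, whose linearisation is an isomorphism after inverting $\tilde\xi$.
\item The map $\widehat\Z_p\to\AAinf$ induces an isomorphism
\[
R\Gamma(X_{\Kb},\Z_p)\otimes_{\Z_p}\Ainf[1/\mu]\simeq R\Gamma(\fX,\mathcal F)[1/\mu]=D[1/\mu].
\]
\item One has $A\Omega\otimes^L_{\Ainf}\kb\simeq\Omega^\bullet_{\Yb/\kb}$, and hence $D\otimes^L_{\Ainf}\kb\simeq R\Gamma_{\dR}(\Yb)$.
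\item There is a Frobenius-equivariant isomorphism
\[
D\otimes^L_{\Ainf}W(\kb)\simeq R\Gamma_{\mathrm{crys}}(\Yb/W(\kb)).
\]
\end{enumerate}
\end{theorem}

See \cite[Theorems 14.1 and 14.3]{BMS}. The version on the \'etale site of $\fX$, which is the one we use, is in \cite[Theorems 2.3 and 4.17, \S\S7.1--7.2]{CK}.

\subsection{The lattice \texorpdfstring{$N$}{N}}\label{subsec:lattice}
From here to the end of Section~\ref{sec:proof} we assume \eqref{eq:hodge}.

\begin{lemma}\label{lem:free}
The module $M:=\H^2(D)$ is free of rank $r$, and $\H^2(D\otimes^LR)=M\otimes R$ for every $\Ainf$-algebra $R$.
\end{lemma}
\begin{proof}
As $\Ainf$ is local, $D$ is represented by a complex $P^\bullet$ of finite free modules whose differentials vanish modulo the maximal ideal. By Theorem~\ref{thm:BMS}(3), the Hodge spectral sequence and \eqref{eq:hodge},
\[
\rank P^2=\dim\H^2_{\dR}(\Yb)\leq\sum_{i+j=2}h^{i,j}(Y)=r.
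\]
Over the fraction field of $\Ainf$, the second cohomology of $P^\bullet$ has dimension $r$, by Theorem~\ref{thm:BMS}(2). So $P^2$ has rank $r$, and the differentials into and out of it are zero.
\end{proof}

Thus $N:=M/p=\H^2(\fX,A\Omega/p)$ is a free $\Os^\flat$-module of rank $r$. Parts (2) and (3) of Theorem~\ref{thm:BMS} give
\begin{equation}\label{eq:lattice}
N\subseteq N[1/\mu]=V\otimes_{\F_p}C^\flat\qquad\text{and}\qquad N\otimes_{\Os^\flat}\kb=\H^2_{\dR}(\Yb).
\end{equation}
In particular $V$ and $\H^2_{\dR}(\Yb)$ have dimension $r$. The map $\varphi$ fixes $V$ pointwise, because the Frobenius of $\AAinf$ fixes $\widehat\Z_p$.

\subsection{The Kummer map}\label{subsec:kummer}
The map $c$ below is a form of the first Chern class. Both of its ingredients are standard; compare \cite[\S3.3]{Scholze} and \cite[Lemma 6.9]{BMS}.

\begin{lemma}\label{lem:kummer}
If $x\in V$ is integral, then $\mu x\in N$, and the reduction of $\mu x$ lies in the image of $\H^2(\Yb,\tau_{\leq1}\Omega^\bullet_{\Yb/\kb})\to\H^2_{\dR}(\Yb)$.
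\end{lemma}
\begin{proof}
On the pro-\'etale site of the generic fibre we have the Kummer sequence
\[
0\to\widehat\Z_p(1)\to\varprojlim_{t\mapsto t^p}\Gm\to\Gm\to0.
\]
Its middle term is uniquely $p$-divisible, and its boundary map $\Gm[-1]\to\widehat\Z_p(1)$ reduces modulo $p$ to the usual identification $\Z/p(1)\simeq\mup$. On $\fX$ we obtain a morphism
\[
\kappa\colon\Gm[-1]\to R\nu_*\Gm[-1]\to R\nu_*\widehat\Z_p(1)\simeq R\nu_*\widehat\Z_p\to\mathcal F
\]
in the derived category of abelian sheaves. Its source lies in degree $1$, so it factors through $\tau_{\leq1}\mathcal F$. Formula \eqref{eq:eta} shows that $\mu\cdot\tau_{\leq1}\mathcal F\subseteq A\Omega$. Hence there is a morphism $\Gm[-1]\to A\Omega$ whose composite with $A\Omega\to\mathcal F[1/\mu]$ is $\mu\kappa$. Reducing it modulo $p$ gives
\[
c\colon\Z/p(1)\to A\Omega/p.
\]

Since $x$ is integral, it is the restriction to the generic fibre of some $\tilde x\in\H^2(\fX,\Z/p(1))$. By construction $\kappa/p$ sends $\tilde x$ to $x\otimes1\in V\otimes C^\flat$, so $\mu x=c(\tilde x)\in N$. The reduction of this element is the image of $\tilde x$ under
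\[
\Z/p(1)\xrightarrow{c}A\Omega/p\to\Omega^\bullet_{\Yb/\kb}.
\]
This composite factors through $\tau_{\leq1}\Omega^\bullet_{\Yb/\kb}$, because its source lies in degrees $\leq1$.
\end{proof}

\section{The determinant of the lattice}\label{sec:det}
We now check that $N$ has the same top exterior power as the lattice spanned by $\mu V$.

\subsection{The crystalline Frobenius}
The filtered Frobenius module given by the rational crystalline cohomology of $Y$ and the Hodge filtration of $X$ comes from a crystalline representation \cite[Theorem 1.1(i)]{BMS}. Its Newton and Hodge numbers are therefore equal \cite[\S5.4]{Fontaine}. In degree $2$, together with \eqref{eq:betti}, this classical fact reads
\begin{equation}\label{eq:newton}
v_p\det\bigl(\varphi\mid\H^2_{\mathrm{crys}}(\Yb/W(\kb))[1/p]\bigr)=h^{1,1}(X)+2h^{2,0}(X)=r.
\end{equation}

\subsection{Comparison of determinants}
\begin{lemma}\label{lem:det}
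If $x_1,\dots,x_r$ is a basis of $V$, then $\mu x_1\wedge\dots\wedge\mu x_r$ generates $\bigwedge^rN$.
\end{lemma}
\begin{proof}
Let $e$ generate $\bigwedge^rM$ and write $\varphi(e)=fe$ with $f\in\Ainf$. By Theorem~\ref{thm:BMS}(1), $f$ divides a power of the prime element $\tilde\xi$, so $f=u\tilde\xi^a$ for a unit $u$ and an integer $a\geq0$. By Lemma~\ref{lem:free} and Theorem~\ref{thm:BMS}(4), the image of $f$ in $W(\kb)$ is the determinant in \eqref{eq:newton}. As $\tilde\xi$ maps to $p$, we get $a=r$. The image $\bar e$ of $e$ in $\bigwedge^rN$ therefore satisfies
\[
\varphi(\bar e)=\bar u\,\mu^{(p-1)r}\bar e.
\]
The element $w=\mu x_1\wedge\dots\wedge\mu x_r$ satisfies $\varphi(w)=\mu^{(p-1)r}w$, since $\varphi$ fixes $V$. Writing $\bar e=\delta w$ with $\delta\in(C^\flat)^\times$, we find $\delta^{p-1}=\bar u$. So $\delta$ is a unit of the valuation ring $\Os^\flat$.
\end{proof}

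\section{Proof of the main result}\label{sec:proof}
It remains to combine Lemmas~\ref{lem:kummer} and~\ref{lem:det}.

\subsection{Proof of Theorem \ref{thm:integral}}
Let $x_1,\dots,x_r$ be a basis of $V$. The $x_i$ are integral, so the $\mu x_i$ lie in $N$ by Lemma~\ref{lem:kummer}. They form a basis of $N$ by Lemma~\ref{lem:det}, so their reductions span $\H^2_{\dR}(\Yb)$ by \eqref{eq:lattice}. By Lemma~\ref{lem:kummer} again, the $\kb$-linear map $\H^2(\Yb,\tau_{\leq1}\Omega^\bullet)\to\H^2_{\dR}(\Yb)$ is surjective. Hence
\[
r\leq\dim\H^2(\Yb,\mathcal H^0(\Omega^\bullet))+\dim\H^1(\Yb,\mathcal H^1(\Omega^\bullet))=h^{0,2}(Y)+h^{1,1}(Y),
\]
where the equality is given by the Cartier isomorphism. By \eqref{eq:hodge} and \eqref{eq:betti}, the right-hand side is $r-h^{2,0}(X)$. So $h^{2,0}(X)=0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Theorem~\ref{thm:integral} provides a non-integral element of $V$, and Proposition~\ref{prop:evaluation} applies. \qed

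\section{An example with jumping Hodge numbers}\label{sec:example}
We prove Proposition~\ref{prop:example} with a Godeaux--Serre quotient. As in \cite[\S2]{BMS}, the construction exploits $p$-torsion points of an abelian scheme which specialise to the origin.

\subsection{Construction}
Take an abelian scheme $\mathcal B/\Os_K$ of relative dimension $2$, with generic fibre $B$. Enlarge $K$ so that the group $G=B[p](\Kb)\simeq(\Z/p)^4$ consists of $K$-points. The constant group $G$ then acts on $\mathcal B$ by translations.

After enlarging $K$ again, there are a linear representation of $G$ over $\Os_K$ and a smooth $G$-stable complete intersection $\mathcal P$ of relative dimension $3$ in the associated projective space, such that $G$ acts freely on $\mathcal P$ (\cite[\S20]{Serre}, \cite[\S4.2]{Raynaud}). Let $P$ be its generic fibre, and form the quotient by the diagonal action:
\[
q\colon\mathcal B\times\mathcal P\to\X:=(\mathcal B\times\mathcal P)/G.
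\]
Then $q$ is finite \'etale and $\X$ is smooth and projective over $\Os_K$. On generic fibres, $[p]\circ\mathrm{pr}_1$ descends to a map $g\colon X\to B$, which is an \'etale-locally trivial fibration with fibre $P$. A non-zero $2$-form on $B$ pulls back to a non-zero $2$-form on $X$.

\subsection{Proof of Proposition \ref{prop:example}}
By the weak Lefschetz theorem, $\H^1(P_{\Kb},\mup)=0$ and $\H^2(P_{\Kb},\mup)$ is generated by the class of $\Os(1)$. This line bundle is $G$-linearised, so it descends to $X$. The Leray spectral sequence for $g$ now shows that $V$ is generated by $g^*\H^2(B_{\Kb},\mup)$ and the class of a line bundle. Since $[p]^*$ acts on $\H^2(B_{\Kb},\mup)$ as $p^2=0$, it follows that $q^*$ kills $\Br(X_{\Kb})[p]$.

Given $\A\in\Br(X_L)[p]$, we can thus choose a finite $L'/L$ with $q^*\A_{L'}=0$. As $q$ is \'etale over the whole model, $\A_{L'}$ is tame. By Lemma~\ref{lem:tame}, $\A_F$ extends to $\X_{\Os_F}$ for some finite $F/L'$. Since $X(F)=\X(\Os_F)$, the map $\ev^F_\A$ takes values in $\Br(\Os_F)=0$. \qed

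\end{document}
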